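\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\shape}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\unit}{\mathbf{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of directedness and coalescence of geodesics in two-dimensional first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Damron and Hanson proved that ergodic first-passage percolation on $\Z^2$ has infinite geodesics directed in each tangent face of the limit shape. Under unique passage times and upward finite energy, they showed that these geodesics can be chosen to coalesce and to have finite backward clusters. We give a short proof of these results under the original hypotheses. We keep their distributional limit of geodesic graphs but analyze it differently. Directedness follows from the fact that the rescaled Busemann function has an odd Lipschitz limit, with no need to prove linearity. For coalescence, a one-variable correlation inequality lets us modify edges directly in the limit measure, and a recurrence argument treats bounded and unbounded weights together.
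\end{abstract}

\tableofcontents

\section{Introduction}

First-passage percolation, which goes back to Hammersley and Welsh \cite{HW}, is the study of the random metric obtained by giving random lengths to the edges of a lattice. Let $\mathcal{E}^2$ be the set of nearest-neighbor edges of $\Z^2$, and let $\omega=(\omega_e)$ have law $\PP$ on $\Omega=[0,\infty)^{\mathcal{E}^2}$. A finite path $\gamma$ has passage time $\tau(\gamma)=\sum_{e\in\gamma}\omega_e$, and $\tau(x,y)$ is the infimum of $\tau(\gamma)$ over paths from $x$ to $y$. A path attaining the infimum is a \emph{geodesic}. An \emph{infinite geodesic} is a self-avoiding path $x_0,x_1,\ldots$ all of whose finite segments are geodesics.

Newman \cite{Newman} and Licea and Newman \cite{LN} asked whether there are infinite geodesics in every direction, and whether geodesics with a common direction merge. Their existence results assume curvature of the limit shape. Following work of Garet and Marchand \cite{GM} and Hoffman \cite{Hoffman}, Damron and Hanson \cite{DH} obtained versions of both statements without curvature. They did so by taking a weak limit $\mu$ of Busemann functions and geodesic graphs associated with distant lines.

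The accounts of the directional theorem in \cite{ADH,Hanson} follow the original route. The theory of Ahlberg and Hoffman \cite{AH} is built on \cite{DH}, and a recent preprint excluding doubly infinite geodesics for i.i.d.\ weights \cite{OAI} is built on \cite{AH}. So these stronger results do not supply independent proofs.

The purpose of this paper is to shorten the analysis of $\mu$. There are three changes.
\begin{enumerate}
\item In \cite[Section~4]{DH} the Busemann function is shown to be asymptotic to a random linear functional, which is then shown to support the limit shape. We use only that its scaling limit is odd and Lipschitz. One inequality, \eqref{eq:odd}, then gives the directions.
\item In \cite[Section~6.2]{DH} an event is approximated by cylinder events, pulled back to the graphs for individual lines, modified there with uniform estimates, and pushed forward again. We observe that those graphs satisfy a correlation inequality, \eqref{eq:corr}, which is linear in the measure and so holds for $\mu$ as well.
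\item The same section needs an angular concentration lemma, several regions bounded by geodesics, and separate treatments of bounded and unbounded weights. We show that neighboring components would be joined infinitely often by paths of bounded length and passage time. The barrier estimate is then a count of edges.
\end{enumerate}

The rest is inherited. The measure $\mu$ and the computation of its mean come from \cite{DH}, where the averaging is credited to \cite{GM,Gouere,Hoffman}. Blocking the middle one of three paths is the idea of \cite{LN}. Comparing the barrier with a detour along a neighboring path, and concluding by mass transport, are from \cite{DH}. Section~\ref{sec:exits} is closest to work of Chaika and Krishnan \cite{CK}, who use last crossings of lines to show that non-coalescence forces doubly infinite trajectories with measure-preserving dynamics. It is also related to the bounded intersection property of Brito, Damron and Hanson \cite{BDH}, whose paper contains an abstract modification theorem for distributional limits as well. We assume none of these results.

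\subsection{Main results}

The hypotheses are those of \cite{DH}. We always assume one of the following.
\begin{enumerate}
\item[{\bf A1}] The weights are i.i.d., $\PP(\omega_e=0)<1/2$, and the minimum of four independent weights has a finite second moment.
\item[{\bf A2}] $\PP$ is ergodic under translations and invariant under all symmetries of $\Z^2$, $\E\,\omega_e^{2+\e}<\infty$ for some $\e>0$, and the limit shape is bounded.
\end{enumerate}
Write $|\cdot|$ for the $\ell^1$ norm. Under either hypothesis the shape theorem holds \cite{Boivin,CD,Kesten}: there is a deterministic norm $g$, invariant under the lattice symmetries fixing $0$, such that almost surely
\begin{equation}\label{eq:shape}
\tau(0,x)=g(x)+o(|x|)\qquad\text{as }|x|\to\infty .
\end{equation}
The limit shape is $\shape=\{g\le1\}$. We also have
\begin{equation}\label{eq:moment}
\E\,\tau(0,\unit_1)^2<\infty .
\end{equation}
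This is \cite[Lemma~3.1]{CD} under {\bf A1} and is immediate under {\bf A2}. These two statements are the only facts about first-passage percolation that we quote.

\subsubsection{Directional results}

The \emph{limit directions} of an infinite self-avoiding path $(x_n)$ are the limit points of $x_n/g(x_n)$ in $\partial\shape$. The path is \emph{directed in} $S\subseteq\partial\shape$ if they all lie in $S$, and it \emph{has direction} $v$ if it is directed in $\{v\}$. For $v\in\partial\shape$ let
\[
S_v=\{w\in\partial\shape:\text{ the segment }[v,w]\text{ lies in }\partial\shape\}.
\]
By convexity, $S_v$ is the set of $w\in\partial\shape$ with $g(v+w)=2$.

\begin{thm}\label{thm:direction}
Assume {\bf A1} or {\bf A2}, and fix $v\in\partial\shape$. Almost surely, each vertex is the starting point of an infinite geodesic directed in $S_v$.
\end{thm}

A segment in $\partial\shape$ lies on a supporting line. So if $\partial\shape$ is differentiable at $v$, then $S_v$ is the intersection of $\shape$ with its tangent line at $v$, and we obtain \cite[Theorem~1.1]{DH}. If $v$ is also exposed, then $S_v=\{v\}$. If $v$ is interior to an arc of $\partial\shape$ whose endpoints are extreme points, then $S_v$ lies in the closed arc, since no segment of $\shape$ has an extreme point in its interior. This gives \cite[Corollaries~1.2 and~1.3]{DH}.

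\subsubsection{Global results}

The remaining statements need geodesics to be unique.
\begin{enumerate}
\item[{\bf A1'}] {\bf A1} holds and the weights have a continuous distribution.
\item[{\bf A2'}] {\bf A2} holds and any two paths with different edge sets almost surely have different passage times.
\end{enumerate}

\begin{thm}\label{thm:global}
Assume {\bf A1'} or {\bf A2'}, and suppose that $\partial\shape$ contains no line segment. Almost surely, every infinite geodesic has a direction, and every $v\in\partial\shape$ is the direction of an infinite geodesic.
\end{thm}

The condition on $\shape$ holds if $\shape$ has uniformly positive curvature, or if all its boundary points are exposed. The theorem therefore contains \cite[Theorem~1.6 and Corollary~1.7]{DH}, which extend \cite[Theorem~2.1]{Newman}.

\subsubsection{Coalescence}

Let $v\in\partial\shape$ and let $\ell$ be a linear functional with
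\begin{equation}\label{eq:support}
\ell\le g,\qquad \ell(v)=1 .
\end{equation}
Every $v$ admits such an $\ell$, and every nonzero functional has a positive multiple which satisfies \eqref{eq:support} for some $v$. Put $L_\alpha=\{y\in\R^2:\ell(y)=\alpha\}$. We identify each point of $x+[-1/2,1/2)^2$ with the vertex $x$, and set $\tau(x,L_\alpha)=\inf_{y\in L_\alpha}\tau(x,y)$. The \emph{geodesic graph} $\G_\alpha(\omega)$ consists of the directed edges $\langle x,y\rangle$ for which
\[
\tau(x,L_\alpha)=\omega_{\{x,y\}}+\tau(y,L_\alpha).
\]
These are the edges of geodesics to $L_\alpha$, oriented toward $L_\alpha$. Convergence of graphs means convergence of the indicator of each directed edge.

Let $\check\omega$ denote the weights of the edges other than $e$. The law $\PP$ has \emph{upward finite energy} if $\PP(\omega_e\ge\lambda\mid\check\omega)>0$ almost surely whenever $\PP(\omega_e\ge\lambda)>0$. This is automatic for i.i.d.\ weights.

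\begin{thm}\label{thm:coalescence}
Assume {\bf A1'}, or {\bf A2'} with upward finite energy, and fix $v,\ell$ as in \eqref{eq:support}. For almost every $\omega$ there is a sequence $\alpha_k\uparrow\infty$ such that $\G_{\alpha_k}(\omega)$ converges to a graph $\G$ with the following properties.
\begin{enumerate}
\item Every vertex has out-degree one, and $\G$ has no undirected circuit.
\item For every $x$, the directed path $\Gamma_x$ from $x$ is an infinite geodesic directed in $S_v$.
\item Any two of the paths $\Gamma_x$ coalesce, that is, they differ in finitely many edges.
\item For every $x$, the backward cluster $\{y:x\in\Gamma_y\}$ is finite.
\end{enumerate}
\end{thm}

Items 1, 3 and 4 are \cite[Theorem~1.10]{DH}. Items 2--4, with the description of $S_v$ given above, yield all three parts of \cite[Theorem~1.11]{DH}.

\subsection{Notation and conventions}

By \eqref{eq:shape}, balls for $\tau$ are almost surely finite. Hence there is a self-avoiding geodesic from any vertex to any nonempty set of vertices. Under {\bf A1'} or {\bf A2'}, almost surely all weights are positive and all these geodesics are unique.

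A random set of vertices is \emph{covariant} if it is a measurable function of the configuration which commutes with translations. Besides \eqref{eq:shape} and \eqref{eq:moment}, we use the pointwise ergodic theorems for $\Z$ and $\Z^2$, basic facts on weak convergence, and the Jordan curve theorem.

\subsection{Structure of the paper}

Section~\ref{sec:mu} constructs $\mu$, and Section~\ref{sec:limits} finds the directions of its paths. Section~\ref{sec:coalescence} proves coalescence and finiteness of backward clusters; it is needed only for Theorem~\ref{thm:coalescence}. Section~\ref{sec:proofs} returns from $\mu$ to $\PP$.

\section{Busemann functions and geodesic graphs}\label{sec:mu}

\subsection{The measure $\mu$}

Fix $v$ and $\ell$ as in \eqref{eq:support}, and define the Busemann function
\[
B_\alpha(x,y)=\tau(x,L_\alpha)-\tau(y,L_\alpha).
\]
Both $B_\alpha$ and $\G_\alpha$ are jointly measurable in $(\alpha,\omega)$, because the set of $\alpha$ for which $L_\alpha$ meets a given square is an interval. Take $\alpha$ uniform on $[n,2n]$ and independent of $\omega$. Let $\mu_n$ be the law of $(\omega,B_\alpha,\G_\alpha)$ on the Polish space
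\[
\Omega\times\R^{\Z^2\times\Z^2}\times\{0,1\}^{\vec{\mathcal{E}}^2},
\]
where $\vec{\mathcal{E}}^2$ is the set of directed edges. We write $(\omega,B,\G)$ for a point of this space.

Since $|B_\alpha(x,y)|\le\tau(x,y)$, the sequence $(\mu_n)$ is tight. Let $\mu$ be a subsequential weak limit; limits of $\mu_n$ are taken along this subsequence from now on. Under each of these measures, $\omega$ has law $\PP$.

\subsection{Basic properties}

\begin{prop}\label{prop:mu}
The measure $\mu$ is translation invariant, and $\E_\mu B(0,x)=\ell(x)$ for $x\in\Z^2$. The following hold $\mu$-almost surely, for all vertices $x,y,z$.
\begin{enumerate}
\item $B(x,z)=B(x,y)+B(y,z)$ and $|B(x,y)|\le\tau(x,y)$.
\item If $\gamma$ is a directed path of $\G$ from $x$ to $y$, then $\tau(\gamma)=B(x,y)=\tau(x,y)$.
\item $\G$ contains an infinite self-avoiding directed path from $x$.
\item Under {\bf A1'} or {\bf A2'}, every out-degree is one and $\G$ has no undirected circuit.
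\end{enumerate}
\end{prop}

\begin{proof}
Translation by $x$ preserves $\PP$ and carries $L_\alpha$ to $L_{\alpha+\ell(x)}$. It therefore moves $\mu_n$ by at most $|\ell(x)|/n$ in total variation, and so it preserves $\mu$.

Let $m(\alpha)=\E\,\tau(0,L_\alpha)$. For $\alpha>0$ the minimum of $g$ on $L_\alpha$ is $\alpha$, so \eqref{eq:shape} gives $\tau(0,L_\alpha)/\alpha\to1$ almost surely. This ratio is at most $\tau(0,\alpha v)/\alpha$, which is bounded in $L^2$ for $\alpha\ge1$ by \eqref{eq:moment} and the triangle inequality. Thus $m(\alpha)/\alpha\to1$, and
\begin{align*}
\E_{\mu_n}B(0,x)&=\frac1n\int_n^{2n}\big[m(\alpha)-m(\alpha-\ell(x))\big]\,d\alpha\\
&=\frac1n\int_{2n-\ell(x)}^{2n}m(\alpha)\,d\alpha-\frac1n\int_{n-\ell(x)}^{n}m(\alpha)\,d\alpha
\ \longrightarrow\ 2\ell(x)-\ell(x).
\end{align*}
The bound $|B(0,x)|\le\tau(0,x)$ gives uniform integrability, so $\E_\mu B(0,x)=\ell(x)$.

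Each of the following conditions defines a closed set which has $\mu_n$-probability one for all large $n$, and hence has $\mu$-probability one:
\begin{itemize}
\item $B$ is additive, and $|B(x,y)|\le\omega_{\{x,y\}}$ for all neighbors $x,y$;
\item $B(x,y)=\omega_{\{x,y\}}$ whenever $\langle x,y\rangle\in\G$;
\item for given $x$ and $r$, there is a self-avoiding directed path with $r$ edges from $x$;
\item under {\bf A1'} or {\bf A2'}, a given vertex $x$ has out-degree one.
\end{itemize}
For the last two under $\mu_n$, follow a self-avoiding geodesic from $x$ to the distant line $L_\alpha$; it is unique in the last case.

Summing the first two conditions along paths gives items 1 and 2. The third gives item 3 by K\"onig's lemma. Finally, when all out-degrees are one, an undirected circuit must be a directed cycle, which item 3 excludes.
\end{proof}

Since the law of $\omega$ is fixed, test functions need not be continuous in $\omega$. This is a standard fact, usually called stable convergence.

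\begin{lem}\label{lem:stable}
Let $r(\omega)$ be measurable and almost surely finite. Let $\varphi(\omega,\G)$ be bounded and measurable, and suppose it depends on $\G$ only through the edges within distance $r(\omega)$ of $0$. Then $\E_{\mu_n}\varphi\to\E_\mu\varphi$.
\end{lem}

\begin{proof}
The function $\varphi\mathbf{1}_{\{r\le R\}}$ is a finite sum of terms $a(\omega)\mathbf{1}_C(\G)$, where $C$ is a cylinder set and so $\mathbf{1}_C$ is continuous. Take $R$ large, and then approximate each $a$ in $L^1(\PP)$ by a bounded continuous function. The errors are small uniformly over $\mu$ and all $\mu_n$.
\end{proof}

\section{Limits for Busemann functions}\label{sec:limits}

\subsection{The shape theorem with two free endpoints}

The next lemma is known; it is a form of the extended shape theorem of \cite{AH}. We include the argument.

\begin{lem}\label{lem:twopoint}
Almost surely, $\displaystyle\sup_{x,y\in[-n,n]^2}|\tau(x,y)-g(y-x)|=o(n)$.
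\end{lem}

\begin{proof}
It suffices to consider vertices. Fix $\e\in(0,1)$. Call a vertex $z$ good if
\[
|\tau(z,y)-g(y-z)|\le K+\e|y-z|\qquad\text{for all }y\in\Z^2,
\]
where $K$ is chosen by \eqref{eq:shape} so that $\PP(0\text{ is not good})<\e^2/5$. By the ergodic theorem, for large $n$ fewer than $(\e n)^2$ vertices of $[-n,n]^2$ fail to be good. So each vertex $x$ of this box is within distance $2\e n$ of a good vertex $z$ of the box. For $y$ in the box,
\[
|\tau(x,y)-g(y-x)|\le\tau(z,x)+|\tau(z,y)-g(y-z)|+g(x-z)\le2K+C\e n,
\]
with $C$ depending only on $g$.
\end{proof}

\subsection{Asymptotic directions}

Let $W\subseteq\partial\shape$ consist of $v$ and of all limit directions of all infinite self-avoiding directed paths in $\G$.

\begin{prop}\label{prop:direction}
$\mu$-almost surely, $g(w+w')=2$ for all $w,w'\in W$. In particular $W\subseteq S_v$.
\end{prop}

\begin{proof}
For $t>0$ and $w\in\R^2$ set $h_t(w)=B(0,tw)/t$. By Proposition~\ref{prop:mu}(1) and Lemma~\ref{lem:twopoint}, as $t\to\infty$,
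\begin{equation}\label{eq:lip}
|h_t(w)-h_t(w')|\le g(w-w')+o(1),\qquad\text{uniformly on bounded sets}.
\end{equation}
For $z\in\Z^2$, the sequence $B(iz,(i+1)z)$, $i\in\Z$, is stationary with mean $\ell(z)$. By the ergodic theorem its forward and backward averages converge to the same limit, and this limit has mean $\ell(z)$. In other words, $h_n(z)$ and $-h_n(-z)$ converge to that limit.

If $w=z/M$ with $M$ a positive integer, then \eqref{eq:lip} gives $B(0,tw)=B(0,\lfloor t/M\rfloor z)+o(t)$. So $h_t$ converges at all rational points and, by \eqref{eq:lip} again, locally uniformly on $\R^2$. The limit $h$ satisfies
\[
h(-w)=-h(w),\qquad |h(w)-h(w')|\le g(w-w'),\qquad \E_\mu h(w)=\ell(w),
\]
first at rational points and then everywhere by continuity.

We claim that $h=1$ on $W$. Since $h(v)\le g(v)=1$ and $\E_\mu h(v)=1$, we have $h(v)=1$ almost surely. If $(x_n)$ is an infinite self-avoiding directed path, then Proposition~\ref{prop:mu}(2) and \eqref{eq:shape} give
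\[
B(0,x_n)=B(0,x_0)+\tau(x_0,x_n)=g(x_n)+o(|x_n|).
\]
So $h_t(x_n/t)\to1$ along $t=g(x_n)$, and $h=1$ at each limit direction of the path.

For $w,w'\in W$ it follows that
\begin{equation}\label{eq:odd}
2=h(w)-h(-w')\le g(w+w')\le2 .
\end{equation}
This proves the proposition.
\end{proof}

As in \cite[Lemma~6.2]{DH}, symmetry now confines the paths to half-planes.

\begin{cor}\label{cor:halfplane}
$\mu$-almost surely there is a nonzero $u\in\{-1,0,1\}^2$ such that $u\cdot x_n\to\infty$ along every infinite self-avoiding directed path $(x_n)$ in $\G$.
\end{cor}

\begin{proof}
The four rotations of an extreme point of $\shape$ by multiples of $\pi/2$ are extreme points. So a segment in $\partial\shape$ subtends an angle of at most $\pi/2$ at the origin. By Proposition~\ref{prop:direction}, any two points of $W$ make an angle of at most $\pi/2$, and hence $W$ lies in a closed sector of that aperture. Choose $u$ within angle $\pi/8$ of the bisector of the sector.
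\end{proof}

\section{Coalescence in $\G$}\label{sec:coalescence}

In this section we assume {\bf A1'}, or {\bf A2'} with upward finite energy. Each vertex $x$ then starts a unique infinite directed path $\Gamma_x$ in $\G$, and two such paths agree from their first common vertex on. We call the components of $\G$ \emph{trees}. Two vertices lie in the same tree exactly when their paths coalesce.

\begin{thm}\label{thm:onetree}
$\mu$-almost surely, $\G$ consists of one tree.
\end{thm}

Here is the plan. If there were several trees, stationarity would force each of them to cross every line of a parallel family, and to come close to its two neighbors again and again. We raise the weights between two such close approaches, while keeping a path in each neighbor and a tail of the middle tree. The middle tree must still cross the raised stretch, but no geodesic can do so.

\subsection{Raising weights under $\mu$}

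\begin{lem}\label{lem:raise}
Let $\PP(\omega_e\ge\lambda)>0$, let $F$ be a finite set of edges, and let $Y=(\Gamma_{x_1},\Gamma_{x_2},\Gamma_{x_3})$ for fixed vertices $x_i$. Let $A$ be an event determined by $Y$ and $(\omega_f)_{f\notin F}$, on which the paths of $Y$ use no edge of $F$. If $\mu(A)>0$, then
\[
\mu\big(A\cap\{\omega_e\ge\lambda\text{ for all }e\in F\}\big)>0 .
\]
\end{lem}

\begin{proof}
Imposing the conditions $\omega_e\ge\lambda$ one at a time, we may assume $F=\{e\}$. Let $V$ be the event that no path of $Y$ uses $e$, and let $\kappa=\PP(\omega_e\ge\lambda\mid\check\omega)$. We show that
\begin{equation}\label{eq:corr}
\mu\big(D\cap V\cap\{\omega_e\ge\lambda\}\big)\ \ge\ \E_\mu\big[\kappa\,\mathbf{1}_{D\cap V}\big]\qquad\text{for all }D\in\sigma(Y,\check\omega).
\end{equation}
Since $\kappa>0$ almost surely, taking $D=A$ proves the lemma. Both sides of \eqref{eq:corr} are finite measures in $D$. By the monotone class theorem, we may assume that $D$ depends only on $\check\omega$ and on a fixed number of initial steps of the three paths.

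Fix $\alpha$, and evaluate these events in $(\omega,\G_\alpha(\omega))$, where $\Gamma_x$ is the unique geodesic from $x$ to $L_\alpha$. A geodesic which avoids $e$ remains a geodesic when $\omega_e$ is increased. Hence, on the full-measure set where geodesics are unique, $\mathbf{1}_{D\cap V}$ is nondecreasing in $\omega_e$. So is $\mathbf{1}_{\{\omega_e\ge\lambda\}}$. Two nondecreasing functions of one real random variable have nonnegative covariance, so
\[
\PP\big(D\cap V\cap\{\omega_e\ge\lambda\}\mid\check\omega\big)\ge\kappa\,\PP(D\cap V\mid\check\omega).
\]
Integrating over $\check\omega$ and $\alpha$ gives \eqref{eq:corr} for $\mu_n$.

Let $r(\omega)$ be the largest number of edges in a geodesic from some $x_i$ to an endpoint of $e$. Under $\mu_n$ and under $\mu$, the initial segments of $\Gamma_{x_i}$ are geodesics. So if this path uses $e$, it does so within its first $r(\omega)$ steps. Lemma~\ref{lem:stable} therefore applies to both sides of \eqref{eq:corr}, and the inequality passes to $\mu$.
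\end{proof}

\subsection{Exits and rungs}\label{sec:exits}

Fix a nonzero $u\in\{-1,0,1\}^2$, and let $u^\perp$ be its rotation by $\pi/2$. \emph{Level $k$} is the set $\{x\in\Z^2:u\cdot x=k\}$. It is a coset of $\Z u^\perp$, and we order it in the direction of $u^\perp$. One step of a path changes the level by at most one.

We will use the mass transport identity: if $m\ge0$ and $m(x+z,y+z)=m(x,y)$ for all vertices $x,y,z$, then
\begin{equation}\label{eq:mtp}
\sum_y m(0,y)=\sum_y m(-y,0)=\sum_x m(x,0).
\end{equation}

\begin{lem}\label{lem:mark}
Let $M$ be a covariant set of vertices. $\mu$-almost surely, no tree and no level contains exactly one vertex of $M$. Moreover, the intersection of $M$ with each level is empty or unbounded in both directions.
\end{lem}

\begin{proof}
Let $m(x,y)$ be the probability that $y$ is the only vertex of $M$ in the tree of $x$. The left side of \eqref{eq:mtp} is at most one. As trees are infinite, the right side is infinite unless $m(0,0)=0$. The same proof applies to levels. For the last statement, apply this to the set of vertices of $M$ which are largest on their level, and to the set of those which are smallest.
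\end{proof}

Call a tree \emph{rising} if $u\cdot x_n\to\infty$ along its paths. An \emph{exit} is a vertex $x$ of a rising tree such that the rest of $\Gamma_x$ lies strictly above the level of $x$. If $x$ is in a rising tree and $k\ge u\cdot x$, let $\pi_k(x)$ be the last vertex of $\Gamma_x$ on level $k$. This vertex is an exit. Planarity enters through the following fact:
\begin{equation}\label{eq:order}
\text{if $x<y$ are exits on level $j$ in different trees, then $\pi_k(x)<\pi_k(y)$ for all $k\ge j$.}
\end{equation}
To see it, take a level $i$ above all the vertices of $\Gamma_x$ up to $\pi_k(x)$ and of $\Gamma_y$ up to $\pi_k(y)$. Stop both paths when they first reach level $i$. They are then disjoint crossings of the strip between levels $j$ and $i$. Their final portions, from $\pi_k(x)$ and $\pi_k(y)$, are disjoint crossings of the strip between levels $k$ and $i$. Disjoint crossings of a strip meet its two sides in the same order, which gives \eqref{eq:order}.

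Let $X_k(T)$ be the set of exits of a rising tree $T$ on level $k$. These exits are \emph{consecutive} among all exits on that level. Indeed, if $x<y<x'$ were exits with $x,x'\in T$ and $y\notin T$, then \eqref{eq:order} would give $\pi_i(x)<\pi_i(x')$ for all $i\ge k$, although $\Gamma_x$ and $\Gamma_{x'}$ coalesce.

Let $E$ be the event that there are at least two rising trees.

\begin{lem}\label{lem:blocks}
Almost surely on $E$, the set $X_k(T)$ is finite and nonempty for every rising tree $T$ and every $k\in\Z$.
\end{lem}

\begin{proof}
For all large $k$, both $T$ and some other tree have exits on level $k$. So on that level some exit is immediately followed by an exit of a different tree. By Lemma~\ref{lem:mark}, such changes of tree occur arbitrarily far in both directions. As $X_k(T)$ consists of consecutive exits, it is finite.

The claim thus holds for all large $k$, depending on $T$. For each $T$ for which it fails somewhere, take the largest $k$ where it fails and mark the smallest vertex of $X_{k+1}(T)$. The marked set is covariant and has exactly one vertex in each such tree. By Lemma~\ref{lem:mark} there are no such trees.
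\end{proof}

On $E$, then, the exits on each level form a doubly infinite sequence of finite blocks, one block for each rising tree. By \eqref{eq:order}, the order of the blocks is the same on every level. So each rising tree $T$ has an immediate predecessor $T^-$ and an immediate successor $T^+$, which do not depend on the level.

Fix a shortest lattice path from $0$ to $u^\perp$. For $a<b$ on one level, the \emph{rung} $R(a,b)$ is the path from $a$ to $b$ made of translates of this path. It is a straight segment or a staircase, and it visits every vertex of the level between $a$ and $b$. Its \emph{cost} is its number of edges plus its passage time. Let $c_k(T)$ be the cost of the rung from $\min X_k(T^-)$ to $\max X_k(T^+)$.

\begin{lem}\label{lem:rungs}
Almost surely on $E$, for every rising tree $T$ and every integer $K\ge c_0(T)$, there are arbitrarily large $k$ with $c_k(T)\le K$.
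\end{lem}

\begin{proof}
Fix $K$. Whenever $\{k:c_k(T)\le K\}$ has a largest element $k$, mark the smallest vertex of $X_k(T)$. By Lemma~\ref{lem:mark}, this happens for no $T$.
\end{proof}

\subsection{The contradiction}

\begin{proof}[Proof of Theorem~\ref{thm:onetree}]
By Corollary~\ref{cor:halfplane}, almost surely all trees are rising for one of the eight vectors $u$. So it suffices to fix $u$ and show that $\mu(E)=0$. Suppose that $\mu(E)>0$.

The triangle inequality and Fatou's lemma give $g(\unit_1)\le\E\,\omega_e$. Since $g(\unit_1)$ is finite and $\omega_e$ is not constant, $g(\unit_1)$ is strictly less than the essential supremum of $\omega_e$, which may be infinite. Choose
\[
g(\unit_1)<c<\lambda\qquad\text{with}\qquad\PP(\omega_e\ge\lambda)>0 .
\]

\medskip\noindent\emph{Step 1: three paths and two rungs.}
We claim that almost surely on $E$ there are positive integers $K,k$, vertices $p<q$ on level $0$, and vertices $p'<z<q'$ on level $k$, such that $N=|p'-p|$ satisfies
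\begin{equation}\label{eq:N}
\lambda(N-4K)>cN+2K
\end{equation}
and the following hold:
\begin{enumerate}
\item[(a)] $p,q,z$ are exits of three different trees, with $\pi_k(p)=p'$ and $\pi_k(q)=q'$;
\item[(b)] the rungs $R(p,q)$ and $R(p',q')$ each cost at most $K$;
\item[(c)] the segment of $\Gamma_p$ from $p$ to $p'$ has passage time at most $cN$.
\end{enumerate}
Indeed, take a rising tree $T$, exits $p\in X_0(T^-)$ and $q\in X_0(T^+)$, and $K\ge c_0(T)$. With $p'=\pi_k(p)$ we have $N\ge k$. Since $\Gamma_p$ is a geodesic and $g(x)\le g(\unit_1)|x|$, the shape theorem gives (c) for all large $k$, and \eqref{eq:N} also holds for all large $k$. By Lemma~\ref{lem:rungs} we can choose such a $k$ with $c_k(T)\le K$. Then take $q'=\pi_k(q)$ and any $z\in X_k(T)$.

Given these choices, define $F$ by the condition
\begin{enumerate}
\item[(d)] $F$ is the set of edges with both endpoints within distance $N$ of $p$ which lie on none of $\Gamma_p$, $\Gamma_q$, $\Gamma_z$, $R(p,q)$ and $R(p',q')$.
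\end{enumerate}

\medskip\noindent\emph{Step 2: raising the weights.}
There are countably many possible values of $(K,k,p,q,p',q',z,F)$. So we can fix one value, satisfying \eqref{eq:N}, for which the event $A$ defined by (a)--(d) has positive probability. This event is determined by $(\Gamma_p,\Gamma_q,\Gamma_z)$ and the weights outside $F$, and on it the three paths avoid $F$. By Lemma~\ref{lem:raise}, the event
\[
A'=A\cap\{\omega_e\ge\lambda\text{ for all }e\in F\}
\]
has positive probability.

\medskip\noindent\emph{Step 3: the middle tree cannot cross.}
Since $A'\subseteq E$, Lemma~\ref{lem:blocks} shows that almost surely on $A'$ the tree of $z$ has an exit $y$ on level $0$. Put $y'=\pi_k(y)$. The blocks have the same order on levels $0$ and $k$, so $p<y<q$ and $p'<y'<q'$. Thus $y$ and $y'$ lie on the two rungs. Going from $y$ to $p$ along the first rung, then along $\Gamma_p$ to $p'$, and then along the second rung to $y'$, we find
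\begin{equation}\label{eq:detour}
\tau(y,y')\le cN+2K .
\end{equation}

Let $\sigma$ be the segment of $\Gamma_y$ from $y$ to $y'$. It is a self-avoiding geodesic. It avoids $\Gamma_p$ and $\Gamma_q$, which lie in other trees. It also uses no edge of $\Gamma_z$, since after such an edge it would follow $\Gamma_z$ and never return to level $k$.

We have $|y-p|\le K$ and $|y'-p'|\le K$. So $\sigma$ has at least $N-2K$ edges, and its first $N-2K$ edges lie within distance $N$ of $p$. At most $2K$ of these belong to the rungs, and the others belong to $F$. Hence
\[
\tau(y,y')=\tau(\sigma)\ge\lambda(N-4K).
\]
Together with \eqref{eq:detour}, this contradicts \eqref{eq:N}.
\end{proof}

\subsection{Backward clusters}

\begin{prop}\label{prop:backward}
$\mu$-almost surely, every backward cluster is finite.
\end{prop}

\begin{proof}
Let $I$ be the set of vertices with infinite backward cluster. Each vertex of $I$ points to a vertex of $I$, and at least one vertex of $I$ points to it. Apply \eqref{eq:mtp} with $m(x,y)=\mu(x\in I,\ \langle x,y\rangle\in\G)$. It shows that the expected number of vertices of $I$ pointing to $0$ equals $\mu(0\in I)$. So exactly one vertex of $I$ points to each vertex of $I$, and $I$ is a disjoint union of doubly infinite directed paths.

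By Theorem~\ref{thm:onetree} there is at most one such path. If there is one, then for the $u$ of Corollary~\ref{cor:halfplane} it contains exactly one exit on every sufficiently high level. For each of the eight vectors $u$ this has probability zero, by Lemma~\ref{lem:mark} applied to the set of exits in $I$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Since $\omega$ has law $\PP$ under $\mu$, conditioning on $\omega$ gives the following. If a Borel set has $\mu$-probability one, then for $\PP$-almost every $\omega$ it contains a point $(\omega,B,\G)$.

\subsection{Proof of Theorem~\ref{thm:direction}}

Choose $\ell$ as in \eqref{eq:support}. By Proposition~\ref{prop:mu}, $\mu$-almost surely each vertex starts an infinite self-avoiding directed path in $\G$, and this path is a geodesic for $\omega$. By Proposition~\ref{prop:direction} it is directed in $S_v$. Now condition on $\omega$. \qed

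\subsection{Proof of Theorem~\ref{thm:global}}

This is the usual trapping argument, as in \cite[Section~7.2]{DH}. Here $S_v=\{v\}$ for every $v$. By Theorem~\ref{thm:direction}, almost surely there are infinite geodesics from every vertex in every direction of a fixed countable dense set $Q\subseteq\partial\shape$. By uniqueness, two geodesics from one vertex never meet again once they have separated.

Let $\gamma_1,\gamma_2$ start at $x$ and have distinct directions $w_1,w_2\in Q$. From their last common vertex on, they form a curve which splits the plane into two parts, one for each arc of $\partial\shape\setminus\{w_1,w_2\}$. Any other infinite geodesic from $x$ leaves $\gamma_1\cup\gamma_2$ after finitely many steps and then stays in one part. So it is directed in the closure of one of the two arcs, and a finite initial segment determines which one.

If a geodesic from $x$ had two limit directions, we could separate them by some $w_1,w_2\in Q$, a contradiction. So every infinite geodesic has a direction.

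Given $v\in\partial\shape$, take geodesics $\gamma^{(n)}$ from $0$ with directions $v_n\in Q$ tending to $v$. Along a subsequence they converge to an infinite geodesic $\gamma$, which has some direction $w$. If $w\ne v$, separate $w$ from $v$ by $w_1,w_2\in Q$. For large $n$ in the subsequence, $\gamma^{(n)}$ enters the same part of the plane as $\gamma$. So $v_n$ lies in the closed arc containing $w$, which contradicts $v_n\to v$. \qed

\subsection{Proof of Theorem~\ref{thm:coalescence}}

The graph $\G$ has properties 1--4 $\mu$-almost surely, by Propositions~\ref{prop:mu}, \ref{prop:direction} and~\ref{prop:backward} and Theorem~\ref{thm:onetree}. It remains to show that $\G$ is a limit of the graphs $\G_\alpha(\omega)$.

For a cylinder set $C$ of graphs and an integer $j$, let $\Omega_{C,j}$ be the set of $\omega$ for which $\{\alpha>j:\G_\alpha(\omega)\in C\}$ has Lebesgue measure zero. The event $\{\omega\in\Omega_{C,j},\ \G\in C\}$ is $\mu_n$-null for $n\ge j$, and hence $\mu$-null by Lemma~\ref{lem:stable}. There are countably many pairs $(C,j)$. So $\mu$-almost surely, every cylinder set containing $\G$ contains $\G_\alpha(\omega)$ for arbitrarily large $\alpha$.

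We can therefore choose $\alpha_k\uparrow\infty$ so that $\G_{\alpha_k}(\omega)$ agrees with $\G$ on $[-k,k]^2$. Conditioning on $\omega$ completes the proof. \qed

\end{document}
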